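\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\de}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dip}{\mathbf{d}}
\newcommand{\Th}{\boldsymbol{\Theta}_s}
\newcommand{\Xs}{\boldsymbol{\Xi}_s}
\newcommand{\ds}{\boldsymbol{\delta}_s}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
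\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Singularities of fractional harmonic maps into the circle]{Singularities of fractional harmonic maps\\ into the circle are vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singular set of stationary fractional harmonic maps into the circle, for every order $s\in(1/2,1)$ and in every dimension: it is exactly the support of the distributional Jacobian. A stationary map without vortices is therefore $C^\infty$, with no smallness assumption. In the plane, every tangent map is a rotation of $(x/|x|)^k$, and $k=\pm1$ at the singular points of a minimizer. In higher dimensions, the singular set of a minimizer is a topological manifold of codimension two outside a closed set of codimension three. These results rest on a Liouville theorem for homogeneous solutions, proved by means of a new monotone quantity.
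\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractional harmonic maps are the critical points of a Gagliardo seminorm among maps with values in a manifold. Their study began with F.~Da Lio and T.~Rivi\`ere \cite{DR}, who proved that $1/2$-harmonic maps on the line are smooth. In higher dimensions singularities do occur. Partial regularity was obtained for $s=1/2$ by R.~Moser \cite{Mo} and by V.~Millot and Y.~Sire \cite{MS}, and for every order $s\in(0,1)$ and sphere targets by V.~Millot, M.~Pegon, and A.~Schikorra \cite{MPS}. For $s>1/2$, the last paper shows that a stationary map is smooth outside a closed set of codimension at least two. Quantitative refinements and further regularity results can be found in \cite{HXZ1,HXZ2,KNS}.

These theorems bound the size of the singular set. They do not say where the singularities are, or what they look like. For classical harmonic maps into $\Sp^2$, the shape of minimizing singularities is given by the theorem of H.~Brezis, J.M.~Coron, and E.~Lieb \cite{BCL}. To our knowledge, its only fractional counterpart is due to V.~Millot and M.~Pegon \cite{MP}: for $s=1/2$, the map $x/|x|$ is, up to isometries, the only nonconstant homogeneous minimizer from the plane into the circle. Their proof uses the conformal invariance which is special to $s=1/2$.

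In this article we answer both questions for maps into the circle $\Sp^1\subset\C$, in the whole range $s\in(1/2,1)$. The circle is the target for which topological singularities of codimension two exist, and the corresponding energy serves as a nonlocal area in codimension two, see \cite{CFP1,CFP2}. A classical harmonic map into $\Sp^1$ is locally of the form $e^{i\theta}$ with $\theta$ harmonic. No such reduction is available here. In terms of the phase, the energy is a double integral of $1-\cos(\theta(x)-\theta(y))$, which is not convex and gives no comparison principle.

We use the setting of \cite{MPS}. Let $n\geq2$ and let $\Omega\subset\R^n$ be a bounded open set. The energy of $u:\R^n\to\C$ in $\Omega$ is
$$\mathcal E_s(u,\Omega):=\frac{\gamma_{n,s}}4\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,\de x\de y\,,$$
where $\gamma_{n,s}$ is the constant in the integral representation of $(-\Delta)^s$. We write $\widehat H^s(\Omega;\Sp^1)$ for the $\Sp^1$-valued maps of finite energy. Such a map is \emph{weakly $s$-harmonic} in $\Omega$ if it is critical under the variations $(u+t\varphi)/|u+t\varphi|$ with $\varphi\in\mathscr D(\Omega;\C)$. We call it \emph{stationary} if, in addition, it is critical under the flows of vector fields in $C^1_c(\Omega;\R^n)$. It is \emph{minimizing} if no $\Sp^1$-valued modification in a compact subset of $\Omega$ has smaller energy. The set $\sing(u)$ consists of the points of $\Omega$ having no neighborhood in which $u$ is continuous.

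For $s\geq1/2$, the current $u\wedge\de u$ is a well defined distribution, and so is the \emph{Jacobian}
$$Ju:=\tfrac12\,\de(u\wedge\de u)\,,$$
see \cite{BBM,Ri2} and Section~\ref{secjac}. It records the vortices of $u$: in the plane, the Jacobian of $(x/|x|)^k$ is $\pi k\delta_0$. A map cannot be continuous at a point of $\spt Ju$. Our main result states that this topological obstruction is the only source of singularities.

\begin{theorem}\label{main1}
Assume that $s\in(1/2,1)$ and $n\geq2$. If $u\in\widehat H^s(\Omega;\Sp^1)$ is a stationary $s$-harmonic map in $\Omega$, then
$$\sing(u)=\spt Ju\,.$$
In particular, $u\in C^\infty(\Omega)$ if $Ju=0$, and $\mathcal H^{n-2}(\sing(u)\cap D)>0$ for every open ball $D\subset\Omega$ which meets $\sing(u)$. The same conclusions hold for $s=1/2$ if $u$ is minimizing.
\end{theorem}

Thus the dimension bound of \cite{MPS} is attained near every singular point, and there are no isolated singularities when $n\geq3$.

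Our second result describes the singularities. Tangent maps and the energy density $\Xs(u,x)$ are recalled in Section~\ref{sectan}. For an integer $k\geq1$, we set
$$\vv_k(x):=\Big(\frac{x_1+ix_2}{|x_1+ix_2|}\Big)^k\,,\qquad x\in\R^n\,.$$
A \emph{vortex of degree $k$} is a map $\vv_k\circ O$ with $O$ an orthogonal transformation of $\R^n$. Its density at the origin is denoted by $\Theta_k$, and we shall see that $0<\Theta_1<\Theta_2<\cdots$.

\begin{theorem}\label{main2}
Assume that $s\in(1/2,1)$, and let $u\in\widehat H^s(\Omega;\Sp^1)$ be a stationary $s$-harmonic map in $\Omega$. Then $\Xs(u,\cdot)\geq\Theta_1$ on $\sing(u)$, and
\begin{enumerate}
\item for $n=2$, the degree $k$ of $u$ around a singular point is not zero, and every tangent map at this point has the form $e^{i\alpha}(x/|x|)^k$ with $\alpha\in\R$;
\item for $n\geq3$, at every singular point outside a set of Hausdorff dimension at most $n-3$, some tangent map is a vortex, so that the density is one of the numbers $\Theta_k$;
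\item for $n\geq3$, a relatively open and dense subset of $\sing(u)$ is a topological $(n-2)$-dimensional manifold.
\end{enumerate}
\end{theorem}

For minimizers only simple vortices remain. This gives the analogue of the Brezis--Coron--Lieb theorem for all $s\in(1/2,1)$.

\begin{theorem}\label{main3}
Assume that $s\in(1/2,1)$, and let $u\in\widehat H^s(\Omega;\Sp^1)$ be a minimizing $s$-harmonic map in $\Omega$. Then
\begin{enumerate}
\item for $n=2$, every tangent map at a singular point is $x/|x|$, up to an orthogonal transformation;
\item for $n\geq3$, there is a relatively closed set $\Sigma\subset\sing(u)$ with $\dim_{\mathcal H}\Sigma\leq n-3$, locally finite if $n=3$, such that $\sing(u)\setminus\Sigma$ is a topological $(n-2)$-dimensional manifold.
\end{enumerate}
\end{theorem}

Theorem~\ref{main1} also allows one to solve the Dirichlet problem with a prescribed singular set.

\begin{theorem}\label{main4}
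Assume that $s\in(1/2,1)$ and $n\geq2$, and let $u_0\in\widehat H^s(\Omega;\Sp^1)$. There is a weakly $s$-harmonic map $u$ in $\Omega$, with $u=u_0$ in $\Omega^c$ and $Ju=Ju_0$, which is $C^\infty$ in $\Omega\setminus\spt Ju_0$ and discontinuous at every point of $\spt Ju_0$. Moreover, among the weakly $s$-harmonic maps in $\Omega$ which agree with $u_0$ in $\Omega^c$,
\begin{enumerate}
\item there is one which is $C^\infty$ in $\Omega$, provided $u_0$ is continuous in $\Omega$;
\item there is always one which is discontinuous at every point of $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
Minimization at fixed Jacobian, which we use for Theorem~\ref{main4}, is the basis of the fractional mass studied by M.~Caselli, M.~Freguglia, and N.~Picenni \cite{CFP1,CFP2}. The new point is that these constrained minimizers are smooth outside the prescribed set. Item~(2) is elementary and independent of Theorem~\ref{main1}. It answers the question of \cite[Remark~1.4]{MPS} for $s\in(1/2,1)$. The classical models for such examples are \cite{Al,Ri1}.
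\end{remark}

\begin{remark}
The restrictions on the order and on the target are necessary. For $s<1/2$, the map $\sgn(x_1)$ is stationary and has a bounded phase, yet it is singular along a hyperplane \cite[Remark~1.5]{MPS}. For higher dimensional spheres, $x/|x|$ with values in an equatorial circle is stationary in the plane, and its singularity has no topological reason. We do not treat stationary maps of order $s=1/2$ which are not minimizing. They lack compactness, and the examples of \cite{JLY} show how delicate the corresponding classical problem is.
\end{remark}

The heart of the paper is the following Liouville theorem. It requires neither minimality nor stability, and holds in all dimensions.

\begin{theorem}\label{liouville}
Assume that $s\in[1/2,1)$ and $n\geq2$. Let $u(x)=g(x/|x|)$ with $g\in C^\infty(\Sp^{n-1};\Sp^1)$, and suppose that $u\wedge(-\Delta)^su=0$ in $\R^n\setminus\{0\}$.
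\begin{enumerate}
\item If $n\geq3$, then $u$ is constant.
\item If $n=2$ and $s>1/2$, then $u(x)=e^{i\alpha}(x/|x|)^k$ for some $\alpha\in\R$ and $k\in\Z$.
\end{enumerate}
\end{theorem}

For $n=2$ and $s=1/2$, every finite Blaschke product $g$ gives a solution \cite{MP,MS}, so that item (2) fails at the endpoint.

The mechanism is easiest to see in a model case. Let $u=e^{i\theta}$ be a smooth solution of $(-\Delta)^{1/2}u=\mu u$ on a flat torus, with $\theta$ single valued. Then $\|\mu\|_{L^2}=\|\nabla\theta\|_{L^2}$ by Plancherel's theorem. Let $U$ and $A$ be the harmonic extensions of $u$ and $\nabla\theta$, with $z$ the extension variable. Testing the equation with $iu(-\Delta)^{1/2}\theta$ produces a Jacobian term, and $|A|$ is subharmonic, so that
$$\int|\nabla\theta|^2=2\Big|\iint A\cdot(\partial_zU\wedge\nabla_xU)\Big|\leq\iint|A|\,|\nabla_{x,z}U|^2\leq\int\mu|\nabla\theta|\,.$$
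Hence $\mu=|\nabla\theta|$. At a maximum point of $\theta$ this gives $\mu=0$, which forces $u$ to be constant.

For $s>1/2$ these two quantities have different homogeneities, and the argument breaks down. In Section~\ref{secliou} we replace it by a monotone quantity for the Caffarelli--Silvestre extension \cite{CS}, which compares the extension at each point with that of a plane wave of frequency $|A|$. Its ingredients are a Hamiltonian identity in the spirit of \cite{CSi}, the conservation law of sphere-valued maps (see \cite{MaSc}), and the bound of a Jacobian by the energy, as in \cite{BCL,MPi}. The signs come from convexity properties of a Riccati equation, proved in Appendix~\ref{appric}.

The same convexity properties show in Section~\ref{secsplit} that a vortex of degree $k\geq2$ loses energy by splitting. Splitting is also the idea of \cite{BCL,MP}, but our computation is different and needs no conformal invariance. The theorems are then derived in Sections~\ref{secsing} and \ref{secdir} from the compactness theory of \cite{MPS}, by dimension reduction. For the manifold structure we use Reifenberg's theorem, following R.~Hardt and F.H.~Lin \cite{HL}.

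\subsection*{Notation}
For $\xi,\xi'\in\C$, we set $\xi\cdot\xi':={\rm Re}(\bar\xi\xi')$ and $\xi\wedge\xi':={\rm Im}(\bar\xi\xi')=(i\xi)\cdot\xi'$. Open balls of $\R^n$ are denoted by $D_r(x)$, and half balls of $\R^{n+1}_+=\R^n\times(0,\infty)$ centered at $(x,0)$ by $B_r^+(x)$. We write $[f]:=\|(-\Delta)^{s/2}f\|_{L^2}$, so that $[f]^2=2\mathcal E_s(f,\Omega)$ if $f$ vanishes outside $\Omega$. Throughout, $s\in[1/2,1)$, $a:=1-2s\leq0$, and $\ds:=2^{2s-1}\Gamma(s)/\Gamma(1-s)$. Statements of \cite{MPS} are quoted with the numbering of the arXiv version.

\section{Jacobians, tangent maps, and homogeneous extensions}\label{secprel}

\subsection{The distributional Jacobian}\label{secjac}

For $u\in H^{1/2}_\loc(\Omega;\C)$ and $\zeta\in\mathscr D(\Omega)$, we define
$$\langle u\wedge\partial_\ell u,\zeta\rangle:=\langle\partial_\ell u,i\zeta u\rangle_{H^{-1/2},H^{1/2}}\,.$$
The components of the $2$-form $Ju$ are $J_{\ell m}u:=\frac12\big(\partial_\ell(u\wedge\partial_mu)-\partial_m(u\wedge\partial_\ell u)\big)$. The map $u\mapsto Ju$ is continuous from $H^{1/2}_\loc$ into $\mathscr D'$. By mollification, $J$ commutes with pull-back under smooth diffeomorphisms, and $u\wedge\partial_\ell u$ is the pointwise product when $u$ also belongs to $W^{1,1}_\loc\cap L^\infty$.

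We shall use the following consequence of dominated convergence. If $f_j\to f$ in $H^s_\loc$ and the $f_j$ are uniformly bounded, then $f_jv\to fv$ and $G(f_j)\to G(f)$ in $H^s_\loc$, for every $v\in H^s_\loc\cap L^\infty$ and every smooth function $G$.

\begin{lemma}\label{lemjac}
Let $u\in H^s_\loc(\Omega;\Sp^1)$.
\begin{enumerate}
\item[(i)] If $u$ omits an arc of $\Sp^1$ almost everywhere in $\Omega$, then $Ju=0$. In particular, $u$ is discontinuous at every point of $\spt Ju$.
\item[(ii)] If $v\in(H^s_\loc\cap W^{1,1}_\loc)(\Omega;\Sp^1)$, then $J(uv)=Ju+Jv$.
\item[(iii)] If $u$ is smooth outside a relatively closed set $F$ with $\mathcal H^{n-2}(F)=0$, then $Ju=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $u=e^{i\theta}$ where $\theta$ is a smooth function of $u$. If $\theta_j$ are mollifications of $\theta$, then $e^{i\theta_j}\to u$ in $H^s_\loc$ and $Je^{i\theta_j}=0$.

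For (ii), let $u_j$ be mollifications of $u$, and pass to the limit in
$$(u_jv)\wedge\de(u_jv)=u_j\wedge\de u_j+|u_j|^2\,v\wedge\de v\,.$$

For (iii), write $x=(x',x'')\in\R^2\times\R^{n-2}$. We have
$$\langle J_{12}u,\zeta\rangle=\int\big\langle J_{12}u(\cdot,x''),\zeta(\cdot,x'')\big\rangle\,\de x''\,,$$
since this holds for smooth $\C$-valued maps and $H^{1/2}(\R^n)\subset L^2(\R^{n-2};H^{1/2}(\R^2))$. Almost every plane $\R^2\times\{x''\}$ misses $F$, and on such a plane $u$ is smooth and $\Sp^1$-valued. Hence $J_{12}u=0$, and likewise for the other components.
\end{proof}

\subsection{Densities and tangent maps}\label{sectan}

The Caffarelli--Silvestre extension of $u$ is
$$u^\e(x,z):=\sigma_{n,s}\int_{\R^n}\frac{z^{2s}u(y)}{(|x-y|^2+z^2)^{\frac{n+2s}2}}\,\de y\,,$$
where $\sigma_{n,s}$ is such that the kernel has mass one. It solves $\dv(z^a\nabla u^\e)=0$ in $\R^{n+1}_+$. We set
$$\Th(u,x,r):=\frac{\ds}{2r^{n-2s}}\int_{B^+_r(x)}z^a|\nabla u^\e|^2\,,\qquad \Xs(u,x):=\lim_{r\to0}\Th(u,x,r)\,.$$

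We say that $u\in\widehat H^s(\Omega;\Sp^1)$ satisfies (H) in $\Omega$ if either $s>1/2$ and $u$ is stationary in $\Omega$, or $s=1/2$ and $u$ is minimizing in $\Omega$. A \emph{tangent map} at $x_0$ is a limit of $u(x_0+r_j\,\cdot\,)$ with $r_j\to0$. A \emph{cone} is a nonconstant $0$-homogeneous map which satisfies (H) in every ball. For a cone $\varphi$, the set $S(\varphi)$ is the linear space of the translations leaving $\varphi$ invariant.

The next proposition gathers what we need from \cite[Theorems~1.2 and 1.3, Proposition~2.17, and Section~7]{MPS}. See also \cite{MP} for $s=1/2$, and \cite[Chapter~3]{Si} for the standard facts on cones.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] Let $u$ satisfy {\rm(H)} in $\Omega$. Then $\Th(u,x,\cdot)$ is nondecreasing, $\Xs(u,\cdot)$ is upper semicontinuous, and
$$\sing(u)=\{\Xs(u,\cdot)>0\}=\{\Xs(u,\cdot)\geq\eps_1\}$$
for some $\eps_1(n,s)>0$. The map $u$ is $C^\infty$ outside $\sing(u)$, and this set is locally finite if $n=2$.
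\item[(b)] Let $u_j$ satisfy {\rm(H)} in $D_{R_j}$ with $R_j\to\infty$, and let $\limsup_j\Th(u_j,0,R)$ be finite for all $R$. A subsequence converges almost everywhere, and strongly in every $\widehat H^s(D_R)$, to a map $u$ which satisfies {\rm(H)} in every ball. Moreover, $\Th(u_j,x,r)\to\Th(u,x,r)$, and $\limsup_j\Xs(u_j,x_j)\leq\Xs(u,x)$ if $x_j\to x$. If $\Th(u,0,\cdot)$ is a positive constant, then $u$ is a cone.
\item[(c)] Let $u$ satisfy {\rm(H)} and $x_0\in\sing(u)$. Tangent maps at $x_0$ exist in the sense of {\rm(b)}. Each of them is a cone $\varphi$ with $\Xs(\varphi,0)=\Xs(u,x_0)$.
\item[(d)] If $\varphi$ is a cone, then $\dim S(\varphi)\leq n-2$, and $\Xs(\varphi,y)\leq\Xs(\varphi,0)$ with equality exactly for $y\in S(\varphi)$. Tangent maps to $\varphi$ at $y$ are invariant under translations by $S(\varphi)+\R y$.
\item[(e)] Let $u$ satisfy {\rm(H)} and $n\geq3$. The singular points at which every tangent map $\varphi$ satisfies $\dim S(\varphi)\leq n-3$ form a set of Hausdorff dimension at most $n-3$.
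\end{enumerate}
\end{proposition}

For $s>1/2$, the minimality of limits is left open in \cite[Remark~7.4]{MPS}. For the circle it follows from the group structure.

\begin{lemma}\label{limmin}
If the maps $u_j$ in Proposition~\ref{known}{\rm(b)} are minimizing, then $u$ is minimizing in every ball.
\end{lemma}

\begin{proof}
A competitor for $u$ in $D_R$ has the form $uv$, where $v\in\widehat H^s(D_R;\Sp^1)$ equals $1$ outside a compact subset of $D_R$. Then $u_jv$ is a competitor for $u_j$, and $u_jv\to uv$ strongly in $\widehat H^s(D_R)$ by dominated convergence. We conclude by passing to the limit in $\mathcal E_s(u_j,D_R)\leq\mathcal E_s(u_jv,D_R)$.
\end{proof}

\subsection{Homogeneous maps in cylindrical coordinates}\label{seccyl}

Set $M:=\Sp^{n-1}$. We parametrize the upper unit hemisphere of $\R^{n+1}$, minus its pole, by
$$(\omega,t)\in M\times(0,\infty)\mapsto(\omega\sech t,\tanh t)\,.$$
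The round metric becomes $\sech^2t\,(\de t^2+\de\omega^2)$. Here and in Section~\ref{secliou}, the operators $\nabla$, $\dv$, and $\Delta$ applied to functions or vector fields on the cylinder act on $M$. We introduce the weights
$$w_0:=(\sech t)^{n-2}\,,\qquad w_1:=(\tanh t)^a\,,\qquad w:=w_0w_1\,,$$
and their logarithmic derivatives
$$p_0:=-\frac{w_0'}{w_0}=(n-2)\tanh t\,,\qquad p_1:=-\frac{w_1'}{w_1}=\frac{2(2s-1)}{\sinh2t}\,,\qquad p:=p_0+p_1\,.$$
A function which is homogeneous of degree $\gamma$ in $\R^{n+1}_+$ is annihilated by $\dv(z^a\nabla\,\cdot\,)$ if and only if its restriction $U$ to the hemisphere satisfies
\begin{equation}\label{eqgamma}
U_{tt}-pU_t+\Delta U=-\gamma(\gamma+n-2s)\sech^2t\;U\,.
\end{equation}

\begin{lemma}\label{lemext}
Let $u(x)=g(x/|x|)$ with $g\in C^\infty(M;\Sp^1)$, and let $U$ be the restriction of $u^\e$ to the hemisphere. Then $|U|\leq1$ and
\begin{equation}\label{eqU}
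U_{tt}-pU_t+\Delta U=0\quad\text{in }M\times(0,\infty)\,.
\end{equation}
As $t\to0$, uniformly on $M$,
\begin{equation}\label{bdry}
|U-g|+|\nabla U-\nabla g|=O(t^{2s})\,,\qquad-\ds\,wU_t\to(-\Delta)^su\,.
\end{equation}
As $t\to\infty$, we have $|\nabla U|+|U_t|=O(e^{-t})$.
\end{lemma}

\begin{proof}
By homogeneity, $U(\omega,t)=u^\e(\omega,\sinh t)$, and
$$u^\e(\omega,z)-u(\omega)=\frac{\sigma_{n,s}}2\,z^{2s}\int_{\R^n}\frac{u(\omega+y)+u(\omega-y)-2u(\omega)}{(|y|^2+z^2)^{\frac{n+2s}2}}\,\de y\,.$$
The numerator is bounded by $C\min(|y|^2,1)$. This gives the bound on $U-g$. Differentiating in $z$ and using dominated convergence gives the limit of $wU_t$. Rotations commute with the extension, so the same argument applies to the derivatives of $g$. The decay at infinity holds because $u^\e$ is smooth near the pole, where $\omega\sech t$ is a smooth coordinate.
\end{proof}

\subsection{A Riccati equation}

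For $c\geq0$ and $\kappa\geq0$, consider the equation
\begin{equation}\label{ode}
\varphi''-p_1\varphi'=(\kappa^2+c\sech^2t)\,\varphi\quad\text{in }(0,\infty)\,.
\end{equation}
For $n=2$, it arises from \eqref{eqgamma} by separation of variables. The following lemma is proved in Appendix~\ref{appric}.

\begin{lemma}\label{ric}
Up to a factor, \eqref{ode} has exactly one solution $\varphi$ which is bounded at infinity, and this solution is positive. The function $\beta_c(t,\kappa):=-\varphi'(t)/\varphi(t)$ is continuous on $(0,\infty)\times[0,\infty)$, smooth for $\kappa>0$, and satisfies
\begin{equation}\label{riccati}
\partial_t\beta_c=\beta_c^2+p_1\beta_c-\kappa^2-c\sech^2t\,.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] $0\leq\beta_c\leq\sqrt{\kappa^2+c}$, and $\beta_c-\kappa\to0$ as $t\to\infty$, uniformly in $\kappa$. Moreover, $p_1+2\beta_c-2\kappa\geq0$, with strict inequality if $s>1/2$.
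\item[(ii)] For $\kappa>0$, we have $0<\partial_\kappa\beta_c\leq1$, $\partial_\kappa^2\beta_c\geq0$, and $\partial_\kappa^3\beta_c\leq0$.
\item[(iii)] $F(t,\kappa):=\kappa^2-\beta_0(t,\kappa)^2$ is nonnegative, nondecreasing, and convex in $\kappa$.
\item[(iv)] The limit $\Lambda_c(\kappa):=\lim_{t\to0}w_1(t)\beta_c(t,\kappa)$ exists. It is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. Its derivative $\Lambda_c'$ is positive, nondecreasing, and concave, and $\Lambda_c'<\Lambda_0'$ if $c>0$.
\end{enumerate}
\end{lemma}

\section{A Liouville theorem for homogeneous maps}\label{secliou}

In this section, $u$ and $g$ are as in Theorem~\ref{liouville}, and $U$ is given by Lemma~\ref{lemext}. By \eqref{bdry}, the equation satisfied by $u$ gives
\begin{equation}\label{neumann}
w\,U\wedge U_t\to0\quad\text{uniformly as }t\to0\,.
\end{equation}

\subsection{Extension of the phase gradient}

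We first extend the real vector field $g\wedge\nabla g$ to the cylinder. The extension uses the regular weight $w_0$ only, whatever the value of $s$.

\begin{lemma}\label{lemA}
There are a bounded smooth function $\Phi$ on $M\times[0,\infty)$, and a bounded smooth family $A(\cdot,t)$, $t\geq0$, of vector fields on $M$, such that $|A_t|\leq Ce^{-t}$ and
\begin{equation}\label{eqA}
A(\cdot,0)=g\wedge\nabla g\,,\qquad\dv A=\Phi_t\,,\qquad A_t-p_0A=-\nabla\Phi\,.
\end{equation}
For every $\eps>0$, the function $b:=\sqrt{|A|^2+\eps^2}$ satisfies
\begin{equation}\label{subb}
b_{tt}-p_0b_t+\Delta b\geq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $g\wedge\nabla g=\nabla\theta+A_*$ with $\theta\in C^\infty(M)$. Here $A_*=0$ if $n\geq3$, and $A_*$ is a parallel field if $n=2$. In both cases $p_0A_*=0$.

Since $\Delta\theta$ has mean zero, there is a harmonic function $\Phi$ on the round hemisphere, smooth up to the equator, with Neumann data $\Phi_t(\cdot,0)=\Delta\theta$. In our coordinates,
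$$\Phi_{tt}-p_0\Phi_t+\Delta\Phi=0\,.$$
Thus $w_0\int_M\Phi_t$ is constant in $t$, hence zero, and we can set
$$A:=A_*+\nabla\Delta^{-1}\Phi_t\,.$$
The identities \eqref{eqA} follow. Since $\Phi$ is smooth at the pole, all its derivatives of positive order in $(\omega,t)$ are $O(e^{-t})$, which gives the bounds on $A$ and $A_t$.

Differentiating the last identity of \eqref{eqA} yields
$$A_{tt}-p_0A_t-p_0'A=-\nabla\dv A\,.$$
The field $A$ is locally a gradient, so Bochner's formula on $M$ gives $\nabla\dv A=\Delta A-(n-2)A$, where $\Delta$ is the connection Laplacian. Therefore
$$A_{tt}-p_0A_t+\Delta A=(p_0'+n-2)A\,.$$
As $p_0'+n-2\geq0$, we obtain
$$b\,(b_{tt}-p_0b_t+\Delta b)\geq|A_t|^2+|\nabla A|^2-b_t^2-|\nabla b|^2\geq0\,.\qedhere$$
\end{proof}

\subsection{The monotone quantity}

We fix $\eps\in(0,1]$. From now on in this section, $\beta$, $F$, and their partial derivatives in $\kappa$ stand for the functions $\beta_0$ and $F$ of Lemma~\ref{ric} and their derivatives, evaluated at $(t,b(\omega,t))$. We denote by $\dot\beta$ the partial derivative of $\beta_0$ in its first variable, evaluated at the same point. Then \eqref{riccati} gives
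\begin{equation}\label{betadot}
\dot\beta=p_1\beta-F\,,\qquad F=b^2-\beta^2\,.
\end{equation}
For a function $f$ on the cylinder, we set $\langle f\rangle(t):=w(t)\int_Mf(\cdot,t)$, so that
$$\langle f\rangle'=\langle f_t-pf\rangle\,.$$
We also set
$$\rho:=|U|^2\,,\qquad E:=|\nabla U|^2+|U_t|^2\,,$$
$$P:=|\nabla U-iAU|^2+\eps^2\rho\,,\qquad N:=U_t+\beta U\,.$$
For $n=2$ and $\eps=0$, both $P$ and $N$ vanish on the extension of $(x/|x|)^k$. Finally, we define
$$\mathcal M_\eps(t):=\big\langle P-|N|^2-2\Phi\,U\wedge U_t-(1-\rho)\beta_\kappa b_t\big\rangle\,.$$

\begin{proposition}\label{monot}
For every $t>0$,
$$-\mathcal M_\eps'(t)\geq\big\langle(p_1+2\beta-2b)(P+|N|^2)+p_0E\big\rangle\geq0\,.$$
\end{proposition}

\begin{proof}
Set $j:=U\wedge\nabla U$ and $j_0:=U\wedge U_t$, and write $\nabla_AU$ for the derivative of $U$ along $A$. Expanding the squares gives $\mathcal M_\eps=I_1-2I_2+I_3$, where
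$$I_1:=\langle|\nabla U|^2-|U_t|^2\rangle\,,\qquad I_2:=\langle j\cdot A+\Phi j_0\rangle\,,$$
$$I_3:=\langle F\rho-\beta\rho_t-(1-\rho)\beta_\kappa b_t\rangle\,.$$

\noindent{\it Step 1. Derivatives of $I_1$ and $I_2$.} Integrating by parts on $M$ and using \eqref{eqU}, we find
\begin{equation}\label{I1}
I_1'=\big\langle-2U_t\cdot(\Delta U+U_{tt})-p|\nabla U|^2+p|U_t|^2\big\rangle=-\langle pE\rangle\,.
\end{equation}
Next we have
$$\partial_tj=\nabla j_0+2U_t\wedge\nabla U\,,\qquad\partial_tj_0-pj_0=-\dv j\,,$$
the second identity being a consequence of \eqref{eqU}. With \eqref{eqA}, they give
\begin{align*}
\langle j\cdot A\rangle'&=\big\langle-j_0\Phi_t+2U_t\wedge\nabla_AU-j\cdot\nabla\Phi-p_1\,j\cdot A\big\rangle\,,\\
\langle\Phi j_0\rangle'&=\big\langle j_0\Phi_t+j\cdot\nabla\Phi\big\rangle\,.
\end{align*}
Hence
\begin{equation}\label{I2}
I_2'=\big\langle2U_t\wedge\nabla_AU-p_1\,j\cdot A\big\rangle\,.
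\end{equation}

\noindent{\it Step 2. Derivative of $I_3$.} By \eqref{eqU}, we have $\rho_{tt}-p\rho_t+\Delta\rho=2E$. By \eqref{betadot}, we have $\dot\beta_\kappa=p_1\beta_\kappa-F_\kappa$ and $\dot F=-2\beta\dot\beta$. Therefore
\begin{align*}
\langle F\rho\rangle'&=\big\langle F\rho_t+\rho\,(F_\kappa b_t-2\beta\dot\beta-pF)\big\rangle\,,\\
-\langle\beta\rho_t\rangle'&=\big\langle-(\dot\beta+\beta_\kappa b_t)\rho_t-2\beta E-(1-\rho)(\beta_\kappa\Delta b+\beta_{\kappa\kappa}|\nabla b|^2)\big\rangle\,,\\
-\langle(1-\rho)\beta_\kappa b_t\rangle'&=\big\langle\beta_\kappa b_t\rho_t-(1-\rho)\big(\beta_{\kappa\kappa}b_t^2+\beta_\kappa(b_{tt}-p_0b_t)-F_\kappa b_t\big)\big\rangle\,.
\end{align*}
Introduce
$$Z:=\dot\beta-F=p_1\beta-2F\,,\qquad Y:=2\beta\dot\beta+p_1F=p_1(b^2+\beta^2)-2\beta F\,,$$
and
$$G:=\beta_{\kappa\kappa}(b_t^2+|\nabla b|^2)+\beta_\kappa(b_{tt}-p_0b_t+\Delta b)\,.$$
Adding the three identities, we obtain
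\begin{equation}\label{I3}
-I_3'=\big\langle2\beta E+Z\rho_t+Y\rho+p_0F\rho+(1-\rho)G-F_\kappa b_t\big\rangle\,.
\end{equation}

\noindent{\it Step 3. Completing the square.} Set $T:=\nabla_AU-ib^2U$. Since
$$T=A\cdot(\nabla U-iAU)+\eps\,(-i\eps U)\,,$$
we have $|T|\leq b\sqrt P$. Moreover,
\begin{align*}
P+|N|^2&=E-2j\cdot A+\beta\rho_t+(b^2+\beta^2)\rho\,,\\
N\wedge T&=U_t\wedge\nabla_AU+\beta\,j\cdot A-\tfrac12b^2\rho_t-\beta b^2\rho\,.
\end{align*}
Thus the quantity $Q:=(p_1+2\beta)(P+|N|^2)+4N\wedge T$ is equal to
$$Q=(p_1+2\beta)E+4U_t\wedge\nabla_AU-2p_1\,j\cdot A+Z\rho_t+Y\rho\,.$$
Gathering \eqref{I1}, \eqref{I2}, and \eqref{I3}, we arrive at the identity
\begin{equation}\label{identity}
-\mathcal M_\eps'=\big\langle Q+p_0E+p_0F\rho+(1-\rho)G-F_\kappa b_t\big\rangle\,.
\end{equation}

\noindent{\it Step 4. The signs.} From $4|N||T|\leq2b(P+|N|^2)$ and Lemma~\ref{ric}(i), we get
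$$Q\geq(p_1+2\beta-2b)(P+|N|^2)\geq0\,.$$
We have $p_0F\rho\geq0$ by Lemma~\ref{ric}(iii). We also have $(1-\rho)G\geq0$, by Lemma~\ref{ric}(ii), \eqref{subb}, and $|U|\leq1$.

It remains to show that $\int_MF_\kappa b_t\leq0$ at any given $t_0>0$. Set $f:=F(t_0,\cdot)$ and $H(t):=\int_Mf(b(\cdot,t))$. Since $f'\geq0$ and $f''\geq0$, inequality \eqref{subb} yields
$$(w_0H')'\geq w_0\int_M\big(f''(b)b_t^2-f'(b)\Delta b\big)=w_0\int_Mf''(b)(b_t^2+|\nabla b|^2)\geq0\,.$$
On the other hand, $w_0H'\to0$ at infinity, because $|b_t|\leq|A_t|\leq Ce^{-t}$. Hence $H'(t_0)\leq0$, which is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{liouville}}

\begin{proof}[Proof of Theorem \ref{liouville}]
{\it Step 1.} We compute the limits of $\mathcal M_\eps$. As $t\to\infty$, the quantities $\nabla U$, $U_t$, $b_t$, and $F$ tend uniformly to zero, while $w$, $A$, $\Phi$, and $\beta$ remain bounded. The expression $\mathcal M_\eps=I_1-2I_2+I_3$ then shows that $\mathcal M_\eps(t)\to0$.

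As $t\to0$, we have $w\sim t^{1-2s}$. Since $\nabla g=iA(\cdot,0)g$ and $2s\geq1$, estimate \eqref{bdry} gives $|\nabla U-iAU|\leq Ct$ and $1-\rho\leq Ct^{2s}$. Moreover, $|\beta_\kappa b_t|\leq|A_t|\leq C$. Dropping the term $-|N|^2$ and using \eqref{neumann}, we obtain
$$\mathcal M_\eps(t)\leq C\eps^2w(t)+o(1)\quad\text{as }t\to0\,,$$
where $C$ and the term $o(1)$ do not depend on $\eps$. By Proposition~\ref{monot}, for $0<t<t_1<t_2$,
\begin{equation}\label{final}
\int_{t_1}^{t_2}\big\langle(p_1+2\beta-2b)(P+|N|^2)+p_0E\big\rangle\leq C\eps^2w(t)+o(1)\,.
\end{equation}

\noindent{\it Step 2.} If $n\geq3$, then $p_0>0$. Letting $\eps\to0$ and then $t\to0$ in \eqref{final} gives $E\equiv0$. Hence $g$ is constant.

\smallskip
\noindent{\it Step 3.} Let $n=2$ and $s>1/2$. By Lemma~\ref{ric}(i) and continuity, $p_1+2\beta-2b$ is bounded below on $M\times[t_1,t_2]$ by a positive constant independent of $\eps$. In addition, $|U\cdot\nabla U|^2\leq P$ and $|U\wedge U_t|\leq|N|$. Letting again $\eps\to0$ and $t\to0$, we find
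$$U\cdot\nabla U=0\quad\text{and}\quad U\wedge U_t=0\quad\text{in }M\times(0,\infty)\,.$$
For small $t$, the map $U$ does not vanish. Its modulus then depends only on $t$, and its phase does not depend on $t$. So $U=\varphi(t)g(\omega)$ with $\varphi>0$, and \eqref{eqU} shows that $g$ is an eigenfunction of the Laplacian on the circle. Thus $g=c_+e^{ik\vartheta}+c_-e^{-ik\vartheta}$ for an integer $k\geq0$. If $k\geq1$, the condition $|g|=1$ forces $c_+c_-=0$.
\end{proof}

At the endpoint $s=1/2$, we need the following known fact (see \cite{MP,MS}).

\begin{lemma}\label{half}
Let $n=2$ and $s=1/2$. If $u$ is as in Theorem~\ref{liouville} and is not constant, then $\deg g\neq0$.
\end{lemma}

\begin{proof}
Here $w=1$, and $U$ is a harmonic function of $e^{-t+i\vartheta}$ in the unit disc, smooth up to the boundary. The imaginary part of its Hopf differential is a multiple of $U_t\cdot U_\vartheta$, which vanishes at $t=0$ by \eqref{neumann}. The Hopf differential tends to zero as $t\to\infty$, so it vanishes identically. Hence $U$ is holomorphic or antiholomorphic, and therefore $g$ or $\bar g$ is a nonconstant Blaschke product.
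\end{proof}

\section{Splitting of multiple vortices}\label{secsplit}

In this section $s\in(1/2,1)$, and our goal is the following result.

\begin{proposition}\label{split}
For $k\geq2$ and $n\geq2$, the map $\vv_k$ is not minimizing in any ball centered at the origin.
\end{proposition}

\subsection{The energy of a perturbation}

We start with $n=2$ and use polar coordinates $(r,\vartheta)$. Let $j\in\Z$. Let either $\gamma=0$ and $c=0$, or
$$\gamma=s-1+i\tau\quad\text{and}\quad c=c(\tau):=(1-s)^2+\tau^2\,,\qquad\tau\in\R\,.$$
In both cases $c=-\gamma(\gamma+2-2s)$. By \eqref{eqgamma}, the extension of $r^\gamma e^{ij\vartheta}$ equals $\varphi(t)e^{ij\vartheta}$ on the hemisphere, where $\varphi$ is the bounded solution of \eqref{ode} with $\kappa=|j|$ and $\varphi(0)=1$. Arguing as for \eqref{bdry}, we get
\begin{equation}\label{symbol}
(-\Delta)^s(r^\gamma e^{ij\vartheta})=\ds\Lambda_c(|j|)\,r^{\gamma-2s}e^{ij\vartheta}\quad\text{in }\R^2\setminus\{0\}\,.
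\end{equation}
This is the classical diagonalization of $(-\Delta)^s$ by the Mellin transform, see \cite{Ya}. If
$$\phi=\sum_{j\in\Z}\int_\R\tilde\phi_j(\tau)\,r^{s-1+i\tau}e^{ij\vartheta}\,\de\tau\,,$$
then Plancherel's theorem gives
\begin{equation}\label{mellin}
\int_{\R^2}\frac{|\phi|^2}{r^{2s}}\,\de x=4\pi^2\sum_j\int_\R|\tilde\phi_j|^2\,\de\tau\,,\qquad[\phi]^2=4\pi^2\ds\sum_j\int_\R\Lambda_{c(\tau)}(|j|)\,|\tilde\phi_j|^2\,\de\tau\,.
\end{equation}
These identities hold for $\phi\in\mathscr D(\R^2\setminus\{0\};\C)$, and by Hardy's inequality on the closure of this space for $[\,\cdot\,]$. The closure contains $H^s(\R^2)$.

Set $\lambda_k:=\ds\Lambda_0(k)$. By \eqref{symbol}, $(-\Delta)^s\vv_k=\lambda_kr^{-2s}\vv_k$ away from the origin. The difference of the two sides is a distribution supported at the origin and homogeneous of degree $-2s$, so it vanishes. Consequently, in every dimension and with $x':=(x_1,x_2)$,
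\begin{equation}\label{eqvk}
(-\Delta)^s\vv_k=\lambda_k|x'|^{-2s}\vv_k\quad\text{in }\mathscr D'(\R^n)\,.
\end{equation}
The extension of $\vv_k$ depends only on $(x',z)$ and is homogeneous. Hence $\Theta_k$ is a fixed positive multiple of $\int_0^\infty w_1(\varphi'^2+k^2\varphi^2)\,\de t=\Lambda_0(k)$. By Lemma~\ref{ric}(iv), it is strictly increasing in $k$.

Let $\phi\in H^s(\R^n;\C)$ be compactly supported in a ball $D$, with $|\vv_k+\phi|=1$. Then $2\vv_k\cdot\phi=-|\phi|^2$. By mollification we can test \eqref{eqvk} with $\phi$, and we obtain
\begin{equation}\label{Qk}
2\mathcal E_s(\vv_k+\phi,D)-2\mathcal E_s(\vv_k,D)=\mathcal Q_k(\phi):=[\phi]^2-\lambda_k\int_{\R^n}\frac{|\phi|^2}{|x'|^{2s}}\,\de x\,.
\end{equation}
We fix an exponent $q\in(2s,2)$, and we record the inequality
\begin{equation}\label{GN}
[f]^2\leq C\|f\|_{L^\infty}^{2-q}\|f\|^q_{W^{1,q}}\,.
\end{equation}
It follows from $\|f(\cdot+h)-f\|_{L^q}\leq C\min(|h|,1)\|f\|_{W^{1,q}}$.

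\subsection{Splitting in the plane}

Let $e_1:=(1,0)$. Multiplication by the dipole
$$\dip(x):=\vv_1(x-e_1)\,\overline{\vv_1(x)}$$
moves one unit of vorticity from the origin to $e_1$. We set $\phi_k:=\vv_k(\dip-1)$. These maps belong to $W^{1,q}_\loc\cap L^\infty$. For $|x|\geq2$, we can write $\dip=e^{i\chi}$ with $|\chi|+|x||\nabla\chi|\leq C/|x|$.

Let $\eta\in\mathscr D(D_2;[0,1])$ equal $1$ in $D_1$. For $R\geq2$, let $\dip_R:=\dip$ in $D_R$, and $\dip_R:=e^{i\eta(\cdot/R)\chi}$ outside. Decomposing into dyadic annuli, one sees that both $\vv_k(\dip_R-1)$ and $\eta(\cdot/R)\phi_k$ converge to $\phi_k$ as $R\to\infty$, for $[\,\cdot\,]$ and in $L^2(r^{-2s}\de x)$, with an error $O(R^{-s})$. In particular, \eqref{mellin} applies to $\phi_k$.

\begin{lemma}\label{planar}
We have $\mathcal Q_1(\phi_1)=0$, and $\mathcal Q_k(\phi_k)<0$ for every $k\geq2$.
\end{lemma}

\begin{proof}
{\it Step 1.} The map $\phi_1=\vv_1(\cdot-e_1)-\vv_1$ is the difference of two solutions. We subtract their equations \eqref{eqvk}, test with $\eta(\cdot/R)\phi_1$, and let $R\to\infty$. This gives
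$$[\phi_1]^2=\frac{\lambda_1}2\int_{\R^2}\big(|x-e_1|^{-2s}+|x|^{-2s}\big)|\phi_1|^2\,\de x\,.$$
Since $|\phi_1|$ is invariant under $x\mapsto e_1-x$, we obtain $\mathcal Q_1(\phi_1)=0$.

\smallskip
\noindent{\it Step 2.} The key observation is that $\phi_1$ is a gradient. Indeed, $\phi_1=\partial_1f+i\partial_2f$ with the real function $f(x):=|x-e_1|-|x|-1$. Therefore
$$\phi_k=e^{ik\vartheta}\Big(\partial_rf+\frac ir\,\partial_\vartheta f\Big)\,.$$
The function $r^{-s}f$ belongs to $H^1$ in the variables $(\log r,\vartheta)$. We may thus expand
$$f=\sum_j\int_\R\tilde f_j(\tau)\,r^{s+i\tau}e^{ij\vartheta}\,\de\tau\,,$$
and $|\tilde f_{-j}(-\tau)|=|\tilde f_j(\tau)|$ because $f$ is real. The coefficient of $\phi_k$ in the mode $k+j$ is $(s-j+i\tau)\tilde f_j$. Inserting this in \eqref{mellin} and symmetrizing under $(j,\tau)\mapsto(-j,-\tau)$, we get
$$\mathcal Q_k(\phi_k)=4\pi^2\ds\sum_{j\in\Z}\int_\R m_{|j|,\tau}(k)\,|\tilde f_j(\tau)|^2\,\de\tau\,,$$
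where, for $j\geq0$ and with $\Lambda:=\Lambda_{c(\tau)}$,
\begin{align*}
m_{j,\tau}(k):={}&\frac{j^2+s^2+\tau^2}2\,\big(\Lambda(k+j)+\Lambda(|k-j|)-2\Lambda_0(k)\big)\\
&-sj\,\big(\Lambda(k+j)-\Lambda(|k-j|)\big)\,.
\end{align*}

\noindent{\it Step 3.} We claim that $m_{j,\tau}$ is a strictly decreasing function of the real variable $k>0$. It is continuous, so it suffices to differentiate at $k\neq j$. We use Lemma~\ref{ric}(iv).

Since $\Lambda'$ is positive and nondecreasing, the second bracket has derivative
$$\Lambda'(k+j)-\sgn(k-j)\Lambda'(|k-j|)\geq0\,.$$
Since $\Lambda'$ is concave and positive, we have
\begin{align*}
\Lambda'(k+j)+\Lambda'(k-j)&\leq2\Lambda'(k)&&\text{if }k>j\,,\\
\Lambda'(j+k)-\Lambda'(j-k)&\leq\Lambda'(2k)\leq2\Lambda'(k)&&\text{if }k<j\,.
\end{align*}
The derivative of the first bracket is therefore at most $2\Lambda'(k)-2\Lambda_0'(k)$, which is negative. This proves the claim. As $f\not\equiv0$, we conclude that $\mathcal Q_k(\phi_k)<\mathcal Q_1(\phi_1)=0$ for $k\geq2$.
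\end{proof}

\subsection{Proof of Proposition \ref{split}}

\begin{proof}[Proof of Proposition \ref{split}]
By homogeneity, it is enough to lower the energy in one ball. By Lemma~\ref{planar}, we can fix $R$ such that $\phi_*:=\vv_k(\dip_R-1)$ satisfies $\mathcal Q_k(\phi_*)<0$. In view of \eqref{Qk}, this settles the case $n=2$.

Let $n\geq3$, and write $x=(x',x'')$. For $L\geq2$, set $\eta_L(x''):=\min\{1,(L-|x''|)_+\}$ and
\begin{equation}\label{VL}
V_L(x):=\dip_R\big(x'/\eta_L(x'')\big)\ \text{ if }|x''|<L\,,\qquad V_L(x):=1\ \text{ otherwise}\,.
\end{equation}
For $|x''|<L$, scaling gives $\int|\nabla V_L|^q\,\de x'\leq C\eta_L^{2-q}\leq C$. Thus $V_L-1$ is a compactly supported map in $W^{1,q}\cap L^\infty$, hence in $H^s(\R^n)$ by \eqref{GN}.

Set $\psi_L:=\vv_k(V_L-1)$. The difference $\psi_L-\phi_*(x')\eta_L(x'')$ is bounded and supported in $\{|x'|\leq2R,\ L-1\leq|x''|\leq L\}$. By \eqref{GN}, its squared seminorm is $O(L^{n-3})$. Next, the inequality $(|\xi'|^2+|\xi''|^2)^s\leq|\xi'|^{2s}+|\xi''|^{2s}$ yields
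$$[\phi_*\eta_L]^2\leq[\phi_*]^2\|\eta_L\|_{L^2}^2+\|\phi_*\|_{L^2}^2[\eta_L]^2\,,$$
and $[\eta_L]^2\leq\|\eta_L\|_{L^2}^{2-2s}\|\nabla\eta_L\|_{L^2}^{2s}=O(L^{n-2-s})$. Finally, $\psi_L=\phi_*$ for $|x''|\leq L-1$. If $\omega_{n-2}$ is the volume of the unit ball of $\R^{n-2}$, we obtain
$$\mathcal Q_k(\psi_L)\leq\omega_{n-2}L^{n-2}\big(\mathcal Q_k(\phi_*)+o(1)\big)\quad\text{as }L\to\infty\,.$$
For $L$ large, \eqref{Qk} shows that $\vv_kV_L$ has less energy than $\vv_k$.
\end{proof}

\section{The singular set of stationary and minimizing maps}\label{secsing}

We now combine Theorem~\ref{liouville} and Proposition~\ref{split} with dimension reduction.

\subsection{Classification of cones and proof of Theorem \ref{main1}}

\begin{lemma}\label{cones}
For a cone $\varphi$, we have $\sing(\varphi)\subset S(\varphi)$ if and only if $\dim S(\varphi)=n-2$. In this case, $\spt J\varphi=\sing(\varphi)=S(\varphi)$. If moreover $s>1/2$, then $\varphi$ is a vortex, and its degree is $1$ if $\varphi$ is minimizing in every ball.
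\end{lemma}

\begin{proof}
Suppose that $\varphi$ has a singular point $y\notin S(\varphi)$. A tangent map at $y$ is a cone with a larger space of invariant translations. Hence $\dim S(\varphi)<n-2$ by Proposition~\ref{known}(d).

Conversely, assume that $\sing(\varphi)\subset S(\varphi)$, and set $m:=n-\dim S(\varphi)\geq2$. After a rotation, $\varphi(x)=\psi(x_1,\dots,x_m)$, where $\psi$ is nonconstant, $0$-homogeneous, and smooth in $\R^m\setminus\{0\}$. The operator $(-\Delta)^s$ acts on $\varphi$ as it does on $\psi$. The Euler--Lagrange equation \cite[Proposition~3.5]{MPS} therefore gives $\psi\wedge(-\Delta)^s\psi=0$ in $\R^m\setminus\{0\}$.

By Theorem~\ref{liouville}(1), we have $m=2$. By Theorem~\ref{liouville}(2) and Lemma~\ref{half}, the degree $k$ of $\psi$ is not zero, and $\varphi$ is a vortex if $s>1/2$. Since $J_{12}\varphi=\pi k\,\delta_0\otimes\mathscr L^{n-2}$, we have $\spt J\varphi=S(\varphi)$. The last assertion is Proposition~\ref{split}.
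\end{proof}

\begin{lemma}\label{descent}
Let $u$ satisfy {\rm(H)} in $\Omega$, and let $x_0\in\sing(u)$. There is a cone $\varphi$ such that $\sing(\varphi)\subset S(\varphi)$ and $\Xs(\varphi,0)\leq\Xs(u,x_0)$. If $Ju=0$ near $x_0$, it can be chosen with $J\varphi=0$.
\end{lemma}

\begin{proof}
Start from a tangent map $\varphi$ at $x_0$. If $\varphi$ has a singular point outside $S(\varphi)$, replace it by a tangent map at this point. By Proposition~\ref{known}(c) and (d), this increases $\dim S(\varphi)$ and does not increase the density at the origin. The process stops after finitely many steps. Each blow-up converges in $H^{1/2}_\loc$, so it preserves the vanishing of the Jacobian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma~\ref{lemjac}(i) gives $\spt Ju\subset\sing(u)$. Suppose that there is a point $x_0\in\sing(u)\setminus\spt Ju$. Lemma~\ref{descent} then provides a cone $\varphi$ with $\sing(\varphi)\subset S(\varphi)$ and $J\varphi=0$, which contradicts Lemma~\ref{cones}. Hence $\sing(u)=\spt Ju$.

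If $Ju=0$, then $u\in C^\infty(\Omega)$ by Proposition~\ref{known}(a). If $\mathcal H^{n-2}(\sing(u)\cap D)=0$, then $Ju=0$ in $D$ by Lemma~\ref{lemjac}(iii), so that $D$ does not meet $\sing(u)$.
\end{proof}

A consequence is that singularities cannot be removed by small perturbations.

\begin{corollary}\label{persist}
Let $u_j\to u$ be as in Proposition~\ref{known}{\rm(b)}. Every accumulation point of a sequence $x_j\in\sing(u_j)$ belongs to $\sing(u)$. Every neighborhood of a point of $\sing(u)$ meets $\sing(u_j)$ for $j$ large.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{known}(a) and (b). The second one follows from $Ju_j\to Ju$ and Theorem~\ref{main1}.
\end{proof}

\subsection{Manifold points}

We use Reifenberg's theorem \cite{Re} in the following form. There is $\eta_0(n)>0$ with this property. Let $K$ be closed in a neighborhood of $x_0\in K$. Assume that for all $x\in K$ near $x_0$ and all $r\leq r_0$, the set $K\cap D_r(x)$ is within Hausdorff distance $\eta_0r$ of $\Pi\cap D_r(x)$, for some $(n-2)$-plane $\Pi$ through $x$. Then a neighborhood of $x_0$ in $K$ is bi-H\"older homeomorphic to a ball of $\R^{n-2}$.

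\begin{lemma}\label{reif}
Assume that $s>1/2$ and $n\geq3$. For every $\theta>0$ there is $\delta>0$ such that the following holds. Let $u$ be stationary in $\Omega$ and $x_0\in\sing(u)$. If $|\Xs(u,x)-\theta|<\delta$ for all $x\in\sing(u)$ near $x_0$, then $\sing(u)$ is a topological $(n-2)$-dimensional manifold near $x_0$.
\end{lemma}

\begin{proof}
{\it Step 1.} We claim that for $\delta$ small the following holds. Let $v$ be stationary in $D_{2/\delta}$, with
$$0\in\sing(v)\,,\qquad\Th(v,0,1/\delta)<\theta+\delta\,,\qquad\Xs(v,\cdot)>\theta-\delta\ \text{ on }\sing(v)\cap D_{1/\delta}\,.$$
Then $\sing(v)\cap D_1$ is within Hausdorff distance $\eta_0$ of $\Pi\cap D_1$, for some $(n-2)$-plane $\Pi$ through the origin.

If not, there are counterexamples $v_j$ with $\delta_j\to0$. By monotonicity and Proposition~\ref{known}(b), a subsequence converges to a map $\varphi$ with $\Th(\varphi,0,\cdot)\equiv\theta$, which is a cone. By Corollary~\ref{persist}, each singular point $y$ of $\varphi$ is a limit of singular points of the $v_j$. Hence $\Xs(\varphi,y)\geq\theta$, and $y\in S(\varphi)$ by Proposition~\ref{known}(d). Lemma~\ref{cones} now shows that $\sing(\varphi)$ is an $(n-2)$-plane. By Corollary~\ref{persist}, the sets $\sing(v_j)$ converge to this plane, a contradiction.

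\smallskip
\noindent{\it Step 2.} Choose a small $R$ with $\Th(u,x_0,R)<\theta+\delta$. The same inequality holds with $x$ in place of $x_0$, for $x$ near $x_0$. By monotonicity, it also holds for all smaller radii. Step~1 therefore applies to $u(x+r\,\cdot\,)$ for all singular points $x$ near $x_0$ and all $r\leq\delta R$. We conclude by Reifenberg's theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main2} and Theorem \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas~\ref{descent} and \ref{cones}, the density at a singular point is at least $\Theta_k$ for some $k\geq1$, hence at least $\Theta_1$.

Let $n=2$ and $x_0\in\sing(u)$. Every tangent map $\varphi$ at $x_0$ is a vortex by Lemma~\ref{cones}. Let $k$ be the degree of $u$ around the isolated singular point $x_0$. Take a radial test function $\zeta$ equal to $1$ near the origin. For $r$ small, the map $u_r:=u(x_0+r\,\cdot\,)$ is smooth on the support of $\nabla\zeta$, so that $\langle J_{12}u_r,\zeta\rangle=\pi k$. In the limit, $\varphi$ has degree $k$. This proves (1).

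Item (2) follows from Proposition~\ref{known}(e) and Lemma~\ref{cones}.

For (3), the restriction of $\Xs(u,\cdot)$ to the locally compact set $\sing(u)$ is upper semicontinuous. By Baire's theorem, its continuity points are dense. At such a point $x_0$, Lemma~\ref{reif} applies with $\theta=\Xs(u,x_0)$. The set of points near which $\sing(u)$ is a manifold is thus dense, and it is relatively open.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma~\ref{limmin}, tangent maps to $u$, and their own tangent maps, are minimizing in every ball. Item (1) then follows from Lemma~\ref{cones}.

Let $n\geq3$, and let $\delta$ be given by Lemma~\ref{reif} for $\theta=\Theta_1$. The set
$$\Sigma:=\big\{x\in\Omega:\Xs(u,x)\geq\Theta_1+\delta\big\}$$
is relatively closed. On $\sing(u)\setminus\Sigma$ the density lies in $[\Theta_1,\Theta_1+\delta)$, so this set is a manifold by Lemma~\ref{reif}. A minimizing cone with $\dim S(\varphi)=n-2$ has density $\Theta_1$ by Lemma~\ref{cones}. No such cone is tangent at a point of $\Sigma$, and Proposition~\ref{known}(e) gives $\dim_{\mathcal H}\Sigma\leq n-3$.

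Finally, let $n=3$, and suppose that distinct points $x_j\in\Sigma$ converge to $x_0\in\Omega$. Blowing up at $x_0$ with $r_j=|x_j-x_0|$, we find a minimizing cone $\varphi$ and a point $y\neq0$ with $\Xs(\varphi,y)\geq\Theta_1+\delta$. A tangent map to $\varphi$ at $y$ is a minimizing cone invariant along $\R y$. It has density $\Theta_1$ by Lemma~\ref{cones}, a contradiction.
\end{proof}

\section{The Dirichlet problem with prescribed Jacobian}\label{secdir}

\begin{proof}[Proof of Theorem \ref{main4}]
{\it Step 1. Minimization.} Let $\mathcal A$ be the class of maps $v\in\widehat H^s(\Omega;\Sp^1)$ such that $v=u_0$ in $\Omega^c$ and $Jv=Ju_0$ in $\Omega$. A minimizing sequence for $\mathcal E_s(\cdot,\Omega)$ in $\mathcal A$ is bounded in $H^s(\Omega)$. Since $s>1/2$, a subsequence converges almost everywhere and strongly in $H^{1/2}_\loc(\Omega)$. Its limit $u$ belongs to $\mathcal A$, and it is a minimizer by Fatou's lemma.

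For real $\zeta\in\mathscr D(\Omega)$, we have $ue^{it\zeta}\in\mathcal A$ by Lemma~\ref{lemjac}(ii). Hence $\langle(-\Delta)^su,i\zeta u\rangle=0$. By mollification, this extends to all real $\zeta\in H^s\cap L^\infty$ with compact support in $\Omega$. For $\varphi\in\mathscr D(\Omega;\C)$ and $\zeta:=u\wedge\varphi$, we have $i\zeta u=\varphi-(u\cdot\varphi)u$. Thus $u$ is weakly $s$-harmonic in $\Omega$.

\smallskip
\noindent{\it Step 2. Regularity.} Set $\Omega':=\Omega\setminus\spt Ju_0$, and let $\phi_t$ be the flow of a vector field $X\in\mathscr D(\Omega';\R^n)$. Then $J(u\circ\phi_t)=\phi_t^*Ju=Ju$, so that $u\circ\phi_t\in\mathcal A$. The first inner variation of the energy thus vanishes on $X$. It is linear and continuous for the $C^1$ norm by \cite[Proposition~2.15]{MPS}, so $u$ is stationary in $\Omega'$.

Since $Ju=0$ in $\Omega'$, Theorem~\ref{main1} gives $u\in C^\infty(\Omega')$. By Lemma~\ref{lemjac}(i), $u$ is discontinuous at every point of $\spt Ju_0$. If $u_0$ is continuous in $\Omega$, the same lemma gives $Ju_0=0$, and item (1) follows.

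\smallskip
\noindent{\it Step 3. Dense vortices.} For item (2), it suffices to find $u_\infty\in\widehat H^s(\Omega;\Sp^1)$ with $u_\infty=u_0$ in $\Omega^c$ and $\spt Ju_\infty=\Omega$, and to apply Step~1 to $u_\infty$.

Let $V:=\dip_R$ if $n=2$, and let $V:=V_L$ be given by \eqref{VL} if $n\geq3$. Then $V-1$ is compactly supported, belongs to $H^s\cap W^{1,1}$, and $JV\neq0$. For the copies $v:=V((\cdot-y)/r)$, the quantities $[v]$ and $\|\nabla v\|_{L^1}$ tend to zero with $r$.

Let $(D^j)_{j\geq1}$ be a countable base of balls of $\Omega$. We define $u_j:=u_{j-1}v_j$ and test forms $\zeta_j$ supported in $D^j$ by induction. If $Ju_{j-1}\neq0$ in $D^j$, we take $v_j:=1$. Otherwise, $v_j$ is a copy of $V$ which differs from $1$ only in a compact subset of $D^j$, so small that
$$[v_j]+\mathscr L^n(\{v_j\neq1\})\leq2^{-j}\,,\qquad|\langle Jv_j,\zeta_i\rangle|\leq2^{-j}\ \text{ for all }i<j\,.$$
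In both cases $Ju_j\neq0$ in $D^j$ by Lemma~\ref{lemjac}(ii), and we choose $\zeta_j$ with $\langle Ju_j,\zeta_j\rangle=2$.

The maps $u_j$ converge almost everywhere to some $u_\infty$. Their energies are bounded, because $\mathcal E_s(\cdot,\Omega)^{1/2}$ is subadditive under products of $\Sp^1$-valued maps. Hence $u_\infty\in\widehat H^s(\Omega;\Sp^1)$ and $Ju_j\to Ju_\infty$. By construction, $\langle Ju_\infty,\zeta_j\rangle\geq1$ for every $j$, so that $\spt Ju_\infty=\Omega$.
\end{proof}

\appendix

\section{On the Riccati equation}\label{appric}

This appendix contains the proof of Lemma~\ref{ric}. Step~1 is the classical construction of the Jost solution, see e.g.\ \cite{DT}. Afterwards we repeatedly use an elementary fact. If $f'=\alpha f-h$ on $(0,\infty)$, where $\liminf_{t\to\infty}\alpha>0$ and $f$ is bounded at infinity, then
\begin{equation}\label{varconst}
f(t)=\int_t^\infty h(\tau)\exp\Big(-\int_t^\tau\alpha\Big)\,\de\tau\,.
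\end{equation}
In particular, $f$ has the sign of $h$ whenever $h$ has a sign.

\begin{proof}[Proof of Lemma \ref{ric}]
{\it Step 1. Construction.} Setting $\psi:=w_1^{1/2}\varphi$ turns \eqref{ode} into
$$\psi''=(\kappa^2+W)\psi\,,\qquad W:=\tfrac14p_1^2-\tfrac12p_1'+c\sech^2t\,.$$
The function $p_1$ is nonnegative, nonincreasing, and convex. Hence $W$ is nonnegative and nonincreasing. It is positive if $s>1/2$, and $W=O(e^{-2t})$ at infinity.

For ${\rm Re}\,\kappa\geq0$, the Volterra equation
$$m(t)=1+\int_t^\infty\frac{1-e^{-2\kappa(\tau-t)}}{2\kappa}\,W(\tau)m(\tau)\,\de\tau$$
is solved by iteration, since its kernel is bounded by $(\tau-t)W(\tau)$. The solution is continuous in $\kappa$, holomorphic for ${\rm Re}\,\kappa>0$, and satisfies
$$m'(t)=-\int_t^\infty e^{-2\kappa(\tau-t)}W(\tau)m(\tau)\,\de\tau\,.$$
Moreover, $m\to1$ and $m'\to0$ as $t\to\infty$, uniformly in $\kappa$. For real $\kappa\geq0$ we have $m\geq1$, and $\psi:=e^{-\kappa t}m$ is a positive solution, bounded at infinity. The independent solution $\psi\int\psi^{-2}$ is unbounded.

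Set
$$y:=-\frac{\psi'}\psi=\kappa-\frac{m'}m\,,\qquad\text{so that}\quad\beta:=\beta_c=y-\frac{p_1}2\,.$$
Then $y\geq\kappa$, with strict inequality if $s>1/2$, and
\begin{equation}\label{ricy}
y'=y^2-\kappa^2-W\,.
\end{equation}
This is equivalent to \eqref{riccati}. As $t\to\infty$, the function $y-\kappa$ tends to zero uniformly. By Cauchy's estimates, so do its derivatives in $\kappa$, for each $\kappa>0$. In the next steps $\kappa>0$, and the inequalities for $\beta$ extend to $\kappa=0$ by continuity.

\smallskip
\noindent{\it Step 2. Proof of {\rm(i)}.} It remains to prove the two bounds on $\beta$. With $\bar\kappa:=\sqrt{\kappa^2+c}$, we have
\begin{align*}
\beta'&=(\beta+p_1)\beta-(\kappa^2+c\sech^2t)\,,\\
(\bar\kappa-\beta)'&=(\bar\kappa+\beta)(\bar\kappa-\beta)-(p_1\beta+c\tanh^2t)\,.
\end{align*}
By \eqref{varconst}, the first equation gives $\beta\geq0$, and then the second one gives $\beta\leq\bar\kappa$.

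\smallskip
\noindent{\it Step 3. Proof of {\rm(ii)} and {\rm(iii)}.} Differentiating \eqref{ricy} in $t$ gives $y''=2yy'-W'$. Since $W'\leq0$, formula \eqref{varconst} shows that $y$ is nonincreasing in $t$. Differentiating \eqref{ricy} in $\kappa$ gives
\begin{align*}
\beta_\kappa'&=2y\beta_\kappa-2\kappa\,,\\
\beta_{\kappa\kappa}'&=2y\beta_{\kappa\kappa}-2(1-\beta_\kappa^2)\,,\\
\beta_{\kappa\kappa\kappa}'&=2y\beta_{\kappa\kappa\kappa}+6\beta_\kappa\beta_{\kappa\kappa}\,.
\end{align*}
The first equation yields
\begin{equation}\label{betak}
\beta_\kappa(t)=2\kappa\int_0^\infty\exp\Big(-2\int_0^\tau y(t+\sigma)\,\de\sigma\Big)\,\de\tau\,.
\end{equation}
Hence $0<\beta_\kappa\leq1$, and $\beta_\kappa$ is nondecreasing in $t$. The other two equations then give $\beta_{\kappa\kappa}\geq0$ and $\beta_{\kappa\kappa\kappa}\leq0$, which proves (ii).

Since $1-\beta_\kappa^2$ is nonincreasing in $t$, formulas \eqref{varconst} and \eqref{betak} also give
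$$\beta_{\kappa\kappa}\leq(1-\beta_\kappa^2)\,\frac{\beta_\kappa}\kappa\,.$$
For $c=0$ we have $\beta\leq\kappa$. Therefore $F\geq0$, and
$$F_\kappa=2(\kappa-\beta\beta_\kappa)\geq0\,,\qquad F_{\kappa\kappa}=2(1-\beta_\kappa^2-\beta\beta_{\kappa\kappa})\geq0\,.$$

\noindent{\it Step 4. Proof of {\rm(iv)}.} By \eqref{riccati},
$$(w_1\beta)'=w_1(\beta^2-\kappa^2-c\sech^2t)\,.$$
The weight $w_1$ is integrable at $0$, and $\beta$ is bounded by (i). So $w_1\beta$ converges as $t\to0$, uniformly for bounded $\kappa$, and $\Lambda_c$ is continuous on $[0,\infty)$.

Since $2y=2\beta+p_1$, formula \eqref{betak} can be written
$$w_1(t)\,\partial_\kappa\beta_c(t,\kappa)=2\kappa\int_t^\infty w_1(\tau)\exp\Big(-2\int_t^\tau\beta_c\Big)\,\de\tau\,.$$
The right-hand side converges as $t\to0$, locally uniformly in $\kappa>0$. Thus $\Lambda_c$ is $C^1$ on $(0,\infty)$, and
$$\Lambda_c'(\kappa)=2\kappa\int_0^\infty w_1(\tau)\exp\Big(-2\int_0^\tau\beta_c\Big)\,\de\tau>0\,.$$
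By (ii), $\Lambda_c'$ is a limit of nondecreasing concave functions, so it has both properties. Finally,
$$(\beta_c-\beta_0)'=(\beta_c+\beta_0+p_1)(\beta_c-\beta_0)-c\sech^2t\,.$$
For $c>0$, formula \eqref{varconst} gives $\beta_c>\beta_0$, and hence $\Lambda_c'<\Lambda_0'$.
\end{proof}

\end{document}
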